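# ELLIPTIC FORM OF THE SIXTH PAINLEVÉ EQUATION AND LIOUVILLE'S THEOREM

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1. Three forms of one equation.** Put
$$
P=X(X-1)(X-t),\qquad
R=\alpha+\beta\frac{t}{X^2}+\gamma\frac{t-1}{(X-1)^2}+\delta\frac{t(t-1)}{(X-t)^2},
$$
and let a prime denote $d/dt$. The sixth Painlevé equation (PVI) is
$$
X''-\frac12\left(\frac1X+\frac1{X-1}+\frac1{X-t}\right)X'^2
+\left(\frac1t+\frac1{t-1}+\frac1{X-t}\right)X'=\frac{PR}{t^2(t-1)^2}. \tag{0.1}
$$
R. Fuchs [F] expressed it through an incomplete integral on the curve $Y^2=P$:
$$
t(1-t)\,L_t\int_\infty^{(X,Y)}\frac{dx}{\sqrt{x(x-1)(x-t)}}
=Y\left(R-\frac{t(t-1)}{2(X-t)^2}\right), \tag{0.2}
$$
where $L_t=t(1-t)\frac{d^2}{dt^2}+(1-2t)\frac{d}{dt}-\frac14$. The main theorem of Manin's paper ([M], Theorem 1.4) says that uniformizing both $X$ and $t$ turns this into
$$
(2\pi i)^2\,\frac{d^2z}{d\tau^2}=\sum_{j=0}^3\alpha_j\,\wp_z(z+h_j,\tau), \tag{0.3}
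$$
with
$$
(h_0,\dots,h_3)=\left(0,\tfrac12,\tfrac\tau2,\tfrac{1+\tau}2\right),\qquad
(\alpha_0,\dots,\alpha_3)=\left(\alpha,-\beta,\gamma,\tfrac12-\delta\right).
$$
The use of $\wp$ goes back to Painlevé, and (0.3) was found independently by Babich and Bordag. For this history I rely on [T] and [Br].

The proofs known to me follow two routes.

*a. The Picard–Fuchs operator.* One finds the exact differential produced by applying $L_t$ to the integrand, and computes the terms due to the moving endpoint. This gives (0.2); see [F] or [G], §5.9. Manin then transports $L_t$ to the upper half-plane. A modular function appears and is shown to be constant. Its value $-9\pi^2$ comes from a theta-function calculation which is omitted in [M].

*b. A canonical transformation.* Takasaki [T] matches the Hamiltonians of (0.1) and (0.3), using Manin's formula for $dt/d\tau$. Here the $\tau$-derivatives are handled by theta-functions and the heat equation. The same tools are used in [ZZ] and, recently, in [D], §2.3.

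**0.2. The level curves.** The proof below uses no Picard–Fuchs equation, modular transformation law or theta-function. Its calculations need only two textbook formulas for $\wp$ on a fixed lattice, both of which [M] also uses.

Hold $X$ fixed and let $\tau$ vary, so that $z$ moves. The velocity and the acceleration of this motion each have a single pole modulo the lattice. The residue theorem, applied to the velocity, gives $dt/d\tau$. Liouville's theorem, applied to the acceleration, gives the summand $\frac12$ in $\alpha_3$. After that, the chain rule turns (0.3) into (0.1) term by term.

The two formulas obtained in this way are known. The first occurs in [M], 2.8.2, and is a case of Rauch's variational formula [R]. The second is equivalent to [M], Theorem 2.7 b), which is proved there with the heat equation. The velocity itself appears, as a logarithmic derivative of a theta-function, in [M], (2.26), and in [ZZ]; see also [S] for general elliptic coverings. The closest earlier argument is [T], Appendix A, to which I owe the use of its quasi-periodicity. The contour integral is the one familiar from Legendre's relation.

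The contribution of this note is the observation that the velocity need never be computed: its polar part determines both formulas, and they suffice for the whole theorem.

**0.3. Plan of the paper.** The equivalence of (0.1) and (0.3), for all parameter values, is proved in 1.3 and 1.4. Fuchs's form is deduced in 1.5. The supplementary §2 shows that the same lemma gives Manin's Hamiltonian structure.

## §1. PVI and the level curves

**1.1. Uniformization.** Let $H$ be the upper half-plane, $\wp(z,\tau)$ the Weierstrass function of $\mathbf Z+\mathbf Z\tau$, and $e_j=\wp(h_j,\tau)$ for $j=1,2,3$. These three values are distinct. Put $k=e_2-e_1$, fix a branch of $p=2k^{1/2}$ on $H$, and set
$$
X=f(z,\tau):=\frac{\wp(z,\tau)-e_1}{k},\qquad Y=\frac{f_z}{p},\qquad t=\frac{e_3-e_1}{k}. \tag{1.1}
$$
This is the substitution (1.13) of [M]. The function $1-t$ is the classical modular function, so $t$ maps $H$ onto $\mathbf C\setminus\{0,1\}$ ([A], Ch. 7). A dot will denote $d/d\tau$.

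Write
$$
(t_1,t_2,t_3)=(0,1,t),\qquad (c_1,c_2,c_3)=\bigl(kt,\;k(1-t),\;kt(t-1)\bigr).
$$
We use the classical identities ([WW], Ch. XX)
$$
\wp_z^2=4\prod_{j=1}^3(\wp-e_j),\qquad
\wp(z+h_j)-e_j=\frac{(e_j-e_l)(e_j-e_m)}{\wp(z)-e_j},
$$
where $\{j,l,m\}=\{1,2,3\}$. In our notation they read
$$
f_z^2=4kP,\qquad \wp(z+h_j)-e_j=\frac{c_j}{f-t_j}. \tag{1.2}
$$
Thus $\wp_z(z)=kf_z$ and $\wp_z(z+h_j)=-c_jf_z/(f-t_j)^2$, so that
$$
\sum_{j=0}^3\alpha_j\wp_z(z+h_j)=kf_zR+\tfrac12\wp_z(z+h_3). \tag{1.3}
$$

**1.2. Theorem (Fuchs, Painlevé, Manin).** *Let $\alpha,\beta,\gamma,\delta\in\mathbf C$. Away from the half-periods, that is, for $X\ne0,1,t,\infty$, the map $(z,\tau)\mapsto(X,t)$ is a local isomorphism. Under the substitution (1.1):*

*a) equation (0.3) is equivalent to (0.1);*

*b) equation (0.3) is equivalent to (0.2), for any path of integration.*

**1.3. Velocity and acceleration.** Away from the half-periods $f_z\neq0$, so the equation $f(z,\tau)=X$ has local solutions $z=Z(X,\tau)$. For constant $X$ we call them *level curves*. The velocity $Z_\tau$ and the acceleration $Z_{\tau\tau}$ of the level curve through $(z,\tau)$ are the meromorphic functions
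$$
v=-f_\tau/f_z,\qquad a=v_\tau+vv_z .
$$

**1.3.1. Lemma.** *Modulo the lattice, the only pole of $v$ is $h_3$. It is simple, with residue $-1/(2\pi i)$. Moreover,*
$$
\dot t=\frac{k\,t(t-1)}{\pi i},\qquad (2\pi i)^2a=\tfrac12\wp_z(z+h_3). \tag{1.4}
$$

**Proof.** The maps $z\mapsto\pm z+m\tau+n$, for $m,n\in\mathbf Z$, preserve $f$ and so take level curves to level curves. Differentiating $\pm Z+m\tau+n$ once and twice in $\tau$, we get
$$
v(\pm z+m\tau+n)=\pm v(z)+m,\qquad a(\pm z+m\tau+n)=\pm a(z). \tag{1.5}
$$

Poles of $v$ can lie only at half-periods. At $z=0$ there is none, since $f_z$ has a triple pole there and $f_\tau$ at most a double one. For $j=1,2,3$ put $w=z-h_j$. By (1.2), $f=t_j+c_jw^2+O(w^4)$, with coefficients holomorphic in $\tau$ and $c_j\ne0$. Hence
$$
v=-\frac{\dot t_j}{2c_jw}+(\text{holomorphic in }z,\tau).
$$
Since $t_1$ and $t_2$ are constant, $v$ and $a$ can have a pole only at $h_3$.

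By (1.5), the integral of $v\,dz$ around a period parallelogram is
$$
\int_{z_0}^{z_0+1}\bigl(v(z)-v(z+\tau)\bigr)\,dz=-1 .
$$
So the residue $-\dot t/(2c_3)$ equals $-1/(2\pi i)$. This is the first formula.

Near $h_3$ we now have $v_\tau=O(w^{-2})$ and $(2\pi i)^2vv_z=-w^{-3}+O(w^{-2})$. Therefore
$$
(2\pi i)^2a-\tfrac12\wp_z(z+h_3)=O(w^{-2}).
$$
By (1.5) this difference is an odd elliptic function, and hence is also odd in $w$. Its only possible pole is thus at most simple. Such an elliptic function is constant, and an odd constant is zero. ∎

**1.4. Proof of Theorem 1.2 a).** By (1.4), $\dot t\ne0$, so $(X,t)$ are local coordinates. Since $Z_X=1/f_z$, formulas (1.2) and (1.4) give
$$
G:=\dot t\,Z_X^2=\frac1{4\pi i}\cdot\frac{t(t-1)}{X(X-1)(X-t)} .
$$
For any curve $z=Z(X(t(\tau)),\tau)$, the chain rule says
$$
\ddot z-a=\dot t^{\,2}Z_XX''+\dot t^{\,2}Z_{XX}X'^2+(\ddot t\,Z_X+2\dot t\,Z_{X\tau})X'
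=\dot t^{\,2}Z_X\left(X''+\frac{G_X}{2G}X'^2+\frac{G_t}{G}X'\right).
$$
The last bracket is the left side of (0.1). On the other hand, by (1.3) and (1.4), equation (0.3) says
$$
\ddot z-a=\frac{kR}{(2\pi i)^2Z_X}.
$$
So (0.3) holds exactly when the bracket equals
$$
\frac{kR}{(2\pi i)^2\,\dot t\,G}=\frac{PR}{t^2(t-1)^2},
$$
which is the right side of (0.1). ∎

**1.5. Proof of Theorem 1.2 b).** On a fibre $dX/Y=p\,dz$. Hence the integral in (0.2) is $I=p\,(z+m\tau+n)$, where the integers $m,n$ depend on the path. Consider the linear operator
$$
N=\frac{t(1-t)}{\dot t^{\,2}}\;p\circ\frac{d^2}{d\tau^2}\circ p^{-1}.
$$
Written in the variable $t$, it has the same leading coefficient as $L_t$. By (1.4),
$$
t(1-t)\,NI=\frac{(2\pi i)^2\ddot z}{kp}.
$$
Dividing (0.3) by $kp$ and using (1.3), we obtain (0.2) with $N$ in place of $L_t$. It remains to show that $N=L_t$.

When $R=0$, the level curves solve (0.3), by (1.4). So for constant $X$ we have
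$$
NI=\frac{Y}{2(X-t)^2}.
$$
Take $X=s^{-2}$ and $Y=s^{-3}\sqrt{(1-s^2)(1-ts^2)}$, with $s$ small. Then $dX/Y=-2\,ds/\sqrt{(1-s^2)(1-ts^2)}$, and the last identity becomes
$$
N\left(-2s-\frac{1+t}{3}s^3-\cdots\right)=\frac s2+\frac{3t-1}{4}s^3+\cdots .
$$
The series converge locally uniformly in $t$, so we may compare coefficients:
$$
N(1)=-\tfrac14=L_t(1),\qquad N(1+t)=\tfrac{3-9t}{4}=L_t(1+t).
$$
The operator $N-L_t$ has order at most one and annihilates $1$ and $t$. Hence it is zero. ∎

**1.6. Remark.** Two inputs of the proof in [M] are now consequences. The Picard–Fuchs equation $L_tp=L_t(p\tau)=0$ follows from $L_t=N$. And since $e_1+e_2+e_3=0$, the first formula (1.4) can be rewritten as
$$
(e_2-e_1)(e_3-e_1)(e_3-e_2)=3\pi i\,(e_1\dot e_2-e_2\dot e_1).
$$
Squaring gives the constant $-9\pi^2$.

## §2. The Hamiltonian structure

**2.1. The phase space.** Let $E$ be the pencil of projective curves $Y^2=P$ over $\mathbf C\setminus\{0,1\}$. The map (1.1) is a surjective local isomorphism $\mathbf C\times H\to E$. Let $D_j$ be the image of $z=h_j$.

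Let $F\to E$ be the affine line bundle of tangent directions transversal to the fibres of the pencil. A direction can be described by its slope $y=dz/d\tau$ or, away from the $D_j$, by $U=t(t-1)X'/(2Y)$. From (1.1) and (1.4),
$$
\frac{dX}{Y}=p\,(dz-v\,d\tau),\qquad \frac{dt}{t(t-1)}=\frac{p^2\,d\tau}{4\pi i},\qquad U=\frac{2\pi i\,(y-v)}{p}. \tag{2.1}
$$
Write $d_\downarrow$ for the differential at constant $t$, and put
$$
\nu=U\,d_\downarrow X/Y=2\pi i\,(y-v)\,d_\downarrow z .
$$
By Lemma 1.3.1, pulling back $\nu$ identifies the local sections of $F$ with the vertical 1-forms whose only singularity is a simple pole of residue 1 along $D_3$. So $(F,\nu)$ is the phase space of [M], 2.4.

Put
$$
\omega^{(0)}=2\pi i\,dy\wedge(dz-y\,d\tau),\qquad
\omega_j=\frac{\wp_z(z+h_j)}{2\pi i}\,dz\wedge d\tau,\qquad
\omega=\omega^{(0)}+\sum_{j=0}^3\alpha_j\omega_j .
$$
If (0.3) is written as $\ddot z=Q$, then $\omega=2\pi i\,(dy-Q\,d\tau)\wedge(dz-y\,d\tau)$. Hence the null leaves of $\omega$ are the tangent lifts of the solutions.

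**2.2. Theorem ([M], 2.5, 2.7, 2.8.2).** *a) We have $\omega=d\Omega$, where*
$$
\Omega=U\frac{dX}{Y}-\frac{U^2\,dt}{t(t-1)}
+\left(\alpha X-\frac{\beta t}{X}-\frac{\gamma(t-1)}{X-1}-\frac{\delta t(t-1)}{X-t}\right)\frac{dt}{2t(t-1)} .
$$
*In particular, $\omega^{(0)}$ descends to $F$ and each $\omega_j$ descends to $E$.*

*b) The zero divisor $D$ of $\nu$ is a section of $F$ over $E\setminus D_3$. The form $\omega$ vanishes on $D$ exactly when $(\alpha_j)=(0,0,0,\frac12)$. For all other parameters its null leaves are generically transversal to $D$.*

*c) The form $\omega^{(0)}$ is the only holomorphic 2-form on $F$ with vertical part $d_\downarrow\nu$ for which the tangent lifts of all torsion multisections are null curves.*

*d) The form $\omega_j$ is the only 2-form on $E$ with divisor $\sum_{l\ne j}D_l-3D_j$ which, under $d\tau\mapsto4\pi i\,(d_\downarrow z)^2$, becomes near $D_j$ the cube of a differential with residue $r$, $r^3=-4$.*

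**Proof.** a) Let $\Omega_0$ consist of the first two terms of $\Omega$. By (2.1),
$$
\Omega_0=2\pi i\left[(y-v)\,dz-\tfrac12(y^2-v^2)\,d\tau\right].
$$
Hence, by (1.4),
$$
d\Omega_0=\omega^{(0)}+2\pi i\,(v_\tau+vv_z)\,dz\wedge d\tau=\omega^{(0)}+\tfrac12\omega_3 .
$$
The differential of the remaining term is
$$
\frac{R\,dX\wedge dt}{2t(t-1)}=\frac{kf_zR}{2\pi i}\,dz\wedge d\tau .
$$
Now apply (1.3). Descent follows because $\Omega$ is rational in $U,X,Y,t$ for all parameter values.

The remaining parts follow as in [M].

b) The divisor $D$ is $y=v$, and $\Omega_0$ vanishes on it. So $\omega|_D=\sum\alpha_j\omega_j-\frac12\omega_3$, and the $\omega_j$ are linearly independent. Wherever $\omega|_D\ne0$, the null direction is not tangent to $D$.

c) The lifts in question are $(y,z)=(m,m\tau+n)$ with $m,n\in\mathbf Q$, so $\omega^{(0)}$ has both properties. Another such form differs from it by $(A\,dy+B\,dz)\wedge d\tau$. Contracting with $\partial_\tau+y\,\partial_z$ shows that $A=B=0$ on the lifts. For fixed $\tau$, the coefficients $A$ and $B$ are thus entire functions of $(m,n)\in\mathbf C^2$ vanishing on $\mathbf Q^2$, so they are zero.

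d) The divisor is that of $\wp_z(z+h_j)$. The cubic differential is $2\wp_z(z+h_j)(d_\downarrow z)^3$, whose coefficient begins with $-4(z-h_j)^{-3}$. Two forms with the same divisor differ by a factor depending only on $t$, and the condition $r^3=-4$ makes this factor 1. ∎
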